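\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\mld}{\operatorname{mld}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbf E}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}

\title[Exceptional singularities with large discrepancies]
{An exceptional singularity of dimension $n$ can have minimal log
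discrepancy $n/2-o(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This paper asks how mild an exceptional singularity can be. Shokurov
\cite{Sh} singled out the exceptional singularities (Definition
\ref{def-exc}) as those on which the induction for complements stops after
one step. They are expected to be complicated and rare. Their rarity has
been confirmed by Birkar's boundedness of exceptional Fano varieties
\cite{Bi} and by its local consequences \cite{HLS}. Their position on the
usual scale of the minimal model program, the minimal log discrepancy, is
less well understood.

In dimension $3$, Markushevich and Prokhorov \cite{MP1} observed that cDV
points and terminal points are never exceptional, so that an exceptional
threefold singularity has $\mld\le 1$. This led them to look among crepant
quotients, where they found the first canonical examples; see also
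\cite{MP2}. Ishii and Prokhorov \cite{IP} studied the hypersurface case.
Kudryavtsev \cite{Ku} then showed that in higher dimension an exceptional
singularity can be terminal. Every $n$-dimensional singularity has
$\mld\le n$ by \cite{La}. We know of no earlier result which says how much
of the range between $1$ and $n$ is occupied by exceptional singularities.

We prove that they reach half of it. For all large $n$ we construct an
isolated exceptional hypersurface singularity of dimension $n$ with
$$
\mld\ \ge\ \frac n2-2\sqrt{n\log n}.
$$
In the opposite direction, we show that
$$
\mld\ \le\ \frac n2+\frac12\log n+3
$$
for every exceptional singularity which is a quasihomogeneous complete
intersection or a hypersurface nondegenerate for its Newton polyhedron.
Our examples lie in both classes, so in each class the largest minimal log
discrepancy is asymptotic to $n/2$. We have not been able to prove the
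upper bound for arbitrary exceptional singularities, or even for arbitrary
hypersurfaces.

The method also extends the observation about cDV points. A klt
hypersurface singularity with $\mld=n-1$ has a Du Val surface section (see
\cite{IR}). We show that a nondegenerate one with $\mld=n-k$, where
$0<3k<n$, has a canonical linear section of dimension $3k$, whatever the
value of $n$. By our examples, the factor $3$ cannot be replaced by a number
less than $2$.

Both bounds come from the cost of rounding a ray of real weights up to
integers. Averaging along the ray shows that at some point the cost is at
most about $1/2$ per dimension. For random weights, it is never much less
than this on a long segment of the ray. Estimating discrepancies by sums of
fractional parts is classical \cite{Re}. The use of Brieskorn polynomials
whose exponents begin with Sylvester's sequence is borrowed from Boyer,
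Galicki and Koll\'ar \cite{BGK}.

The paper is arranged as follows. Section 1 fixes the notation and collects
known facts. Section 2 contains the upper bounds (Theorem \ref{upper} and
its corollaries). The examples are constructed in Section 3 (Theorem
\ref{main}).

\section{Definitions and known facts}

We work over $\CC$ and use the terminology of \cite{Ko}. A singularity
$(X\ni 0)$ is a normal algebraic germ of dimension $n\ge2$, with maximal
ideal $\mm$. Logarithms are natural.

\begin{definition}
Let $(X\ni0)$ be klt. For a prime divisor $E$ over $X$, let
$A(E)=1+a(E,X,0)$ be its log discrepancy. Put
$$
\mld(X)=\min_E A(E),\qquad \la(X)=\min_E\frac{A(E)}{\ord_E\mm},
$$
where $E$ runs over the divisors with center $0$. Thus $\la(X)$ is the log
canonical threshold of $\mm$.
\end{definition}

\begin{definition}[{\cite[1.5]{Sh}, \cite[1.2]{MP1}}]\label{def-exc}
A klt singularity $(X\ni0)$ is {\it exceptional} if, for each boundary $D$
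such that $K_X+D$ is log canonical, at most one exceptional divisor $E$
over $X$ has $a(E,X,D)=-1$.
\end{definition}

\begin{lemma}\label{small}
If $(X\ni0)$ is exceptional, then $\la(X)<1$.
\end{lemma}

\begin{proof}
Suppose that $\la(X)\ge1$, and let $H$ be a general hyperplane section
through $0$. By Bertini's theorem on a log resolution of $\mm$, the pair
$(X,H)$ is log canonical. So $X$ is nonexceptional by
\cite[Lemma 1.7]{MP1}.
\end{proof}

We need the precise inversion of adjunction for complete intersections.

\begin{theorem}[{\cite[Theorem 1.1]{EM}}]\label{EM}
Let $V$ be a normal local complete intersection variety, and let
$H\subset V$ be a normal effective Cartier divisor of positive dimension
through a point $0$. Then, for every $t\ge0$, the pairs $(V,H+\mm^t)$ and
$(H,\mm^t)$ have the same minimal log discrepancy at $0$.
\end{theorem}

\subsection{}\label{notation}
Let
$$
X=\{f_1=\dots=f_c=0\}\subset\CC^N,\qquad N=n+c,
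$$
be a klt complete intersection. For $w\in\RR^N_{\ge0}$, let $w(f_j)$ be the
least $w$-weight of a monomial of $f_j$, and put
$$
F(w)=\sum_{i=1}^N w_i-\sum_{j=1}^c w(f_j).
$$
The function $F$ is continuous, convex, piecewise linear and homogeneous of
degree one.

\begin{lemma}\label{weights}
In the notation of \ref{notation},
\begin{enumerate}
\renewcommand\labelenumi{(\roman{enumi})}
\item $\mld(X)\le F(p)$ for all $p\in\ZZ^N_{>0}$;
\item $\la(X)\min_i w_i\le F(w)$ for all $w\in\RR^N_{>0}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normality lifts from a Cartier divisor, so all the germs
$\{f_1=\dots=f_j=0\}$ are normal. Let $D_j=\{f_j=0\}$. Applying Theorem
\ref{EM} repeatedly, we see that $(X,\mm^t)$ and
$(\CC^N,\sum D_j+\mm^t)$ have the same minimal log discrepancy at $0$.
Here we use that \cite[Theorem 1.1]{EM} allows, in place of $\mm^t$, any
nonnegative combination of closed subschemes not containing $H$.

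If $p$ is primitive, the exceptional divisor of the blow-up with weights
$p$ has log discrepancy $F(p)-t\min p_i$ for the second pair. Taking $t=0$
gives (i) for primitive $p$, and hence for all $p$, because $\mld(X)>0$.
Taking $t=\la(X)$ gives (ii) for primitive integral vectors. The general
case follows by homogeneity and continuity.
\end{proof}

\subsection{}\label{cone}
We recall the standard blow-up of a quasihomogeneous singularity. Let
$X\subset\CC^N$ be klt and invariant under a $\CC^*$-action with positive
integral weights $p_i$. Assume that the action on $X$ is faithful and that
no coordinate vanishes on $X$. Let $g\colon Y\to X$ be the weighted
blow-up. Its exceptional divisor is $S=(X\setminus0)/\CC^*$.

Put $U=X\cap\{x_i=1\}$. The action map $U\times\CC^*\to X$ is \'etale, so
$U$ is klt. In the $i$-th chart, $(Y,S)$ is the quotient of
$(U\times\CC,\,U\times0)$ by a cyclic group of order $p_i$ which acts freely
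in codimension one. Hence $(Y,S)$ is plt, $\ord_Sx_i=p_i$, and
$$
\Diff_S(0)=\sum_\Gamma\Bigl(1-\frac1{m_\Gamma}\Bigr)\Gamma,
$$
where $m_\Gamma$ is the order of the stabilizer of a general point over the
prime divisor $\Gamma\subset S$. If $X$ is a complete intersection of
quasihomogeneous hypersurfaces, the generator of $\omega_X$ has weight
$F(p)$, so that $A(S)=F(p)$.

The next lemma is a case of the uniqueness of the distinguished divisor over
an exceptional singularity \cite{MP2}.

\begin{lemma}\label{unique}
If the singularity in \ref{cone} is exceptional, then
$\la(X)=A(S)/\min p_i$.
\end{lemma}

\begin{proof}
Let $M$ be a common multiple of the $p_i$, and let $\fa$ be the ideal
generated by the $x_i^{M/p_i}$. Then $\fa\OO_Y=\OO_Y(-MS)$. Since $(Y,S)$ is
plt, $S$ computes the log canonical threshold of $\fa$.

Take a log resolution of $\fa$ and $\mm$ which dominates $Y$. For
$s\in[0,1]$, consider the minimum of
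$$
\frac{A(E)}{(1-s)\ord_E\fa+s\ord_E\mm}
$$
over the finitely many divisors $E$ on this resolution with center $0$. It
is the log canonical threshold of $\fa^{1-s}\mm^s$. Replace the ideals by
averages of many general members. This gives a log canonical boundary for
which every minimizing $E$ has discrepancy $-1$. So the minimizer is unique
for each $s$, and by continuity it does not depend on $s$. It is $S$ for
$s=0$, hence also for $s=1$.
\end{proof}

\section{Complete intersections}

The upper bounds hold whenever Lemma \ref{weights}(ii) is sharp.

\begin{definition}\label{def-wt}
A klt singular point $(X\ni0)$ is {\it of weighted type} if it has a
presentation as in \ref{notation}, with all $f_j$ of multiplicity at least
$2$, for which there are real weights $w_i\ge1$ with $F(w)=\la(X)$.
\end{definition}

A hypersurface $\{f=0\}$ is {\it nondegenerate} if, for each compact face of
the Newton polyhedron of $f$, the part of $f$ supported on that face defines
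a smooth subscheme of $(\CC^*)^N$. This holds for a general $f$ with a given
Newton polyhedron.

\begin{proposition}\label{classes}
The following singular points are of weighted type:
\begin{enumerate}
\renewcommand\labelenumi{(\roman{enumi})}
\item klt nondegenerate hypersurfaces;
\item exceptional quasihomogeneous complete intersections.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) On the polyhedron $\{w_i\ge1\}$ the convex piecewise linear function $F$
is bounded below by $\la(X)$. So it attains a minimum $\mu\ge\la(X)$ there.
By homogeneity and continuity, $F(p)\ge\mu\min p_i$ for all
$p\in\ZZ^N_{\ge0}$.

Take a regular fan which refines the normal fans of the Newton polyhedra of
$f$ and $\mm$. By nondegeneracy, it defines a log resolution of
$(\CC^N,X+\mm^\mu)$ near the fibre over $0$, see \cite{Va}. The toric
divisors have log discrepancies $F(p)-\mu\min p_i\ge0$, so this pair is log
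canonical at $0$. By Theorem \ref{EM}, $\la(X)\ge\mu$.

(ii) Choose a minimal quasihomogeneous embedding, with weights $p$. By Lemma
\ref{unique}, we can take $w=p/\min p_i$.
\end{proof}

From now on we write
$$
\psi(x)=\lceil x\rceil-x\in[0,1).
$$
If $\theta$ is the fractional part of $x\ge0$, then
\begin{equation}\label{primitive}
\int_0^x\psi(y)\,dy=\frac x2+\frac{\theta(1-\theta)}2 .
\end{equation}

\begin{lemma}\label{round}
In the notation of \ref{notation}, let $w\in\RR^N_{>0}$ and $d_j=w(f_j)$.
Then, for every real $h>0$,
\begin{equation}\label{rounding}
\mld(X)\le hF(w)+\sum_{i=1}^N\psi(hw_i)-\sum_{j=1}^c\psi(hd_j).
\end{equation}
\end{lemma}

\begin{proof}
Put $p_i=\lceil hw_i\rceil$. The integer $p(f_j)$ is at least $hd_j$, and so
at least $\lceil hd_j\rceil$. Hence
$F(p)\le\sum\lceil hw_i\rceil-\sum\lceil hd_j\rceil$. Now apply Lemma
\ref{weights}(i).
\end{proof}

\begin{theorem}\label{upper}
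Let $(X\ni0)$ be of weighted type and of dimension $n$. Then
\begin{enumerate}
\renewcommand\labelenumi{(\roman{enumi})}
\item $\mld(X)\le\frac n2+1+\frac12\lceil\log 3n\rceil\,\la(X)$;
\smallskip
\item $n-\la(X)\le\frac83\bigl(n-\mld(X)\bigr)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $w$ as in Definition \ref{def-wt}. Write $\la=\la(X)$ and
$k=n-\mld(X)$. All the numbers $w_i$ and $d_j$ are at least $1$. Since
$\mld(X)\le F(1,\dots,1)\le N-2c=n-c$, we have
\begin{equation}\label{codim}
c\le k<n.
\end{equation}
We average (\ref{rounding}) over $h$ in two ways.

(i) Let $r=\lceil\log3n\rceil$, and let $h$ be the sum of $r$ independent
random variables, each uniform on $(0,1]$. Then $\EE h=r/2$ and
$|\EE e^{2\pi ixh}|\le(\pi x)^{-r}$ for $x>0$. The Fourier series
$$
\psi(x)=\frac12+\sum_{l\ge1}\frac{\sin2\pi lx}{\pi l}\qquad(x\notin\ZZ)
$$
has uniformly bounded partial sums. So for $x\ge1$,
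$$
\Bigl|\EE\psi(hx)-\frac12\Bigr|\le\sum_{l\ge1}(\pi l)^{-r-1}
\le\pi^{-r}\le\frac1{3n}.
$$
There are $N+c<3n$ terms of this kind in (\ref{rounding}), and $N-c=n$.
Therefore $\mld(X)\le r\la/2+n/2+1$.

(ii) Let $t$ be the number of indices $i$ with $w_i>1$. For small $\eta>0$,
put $w'_i=\max\{1,(1-\eta)w_i\}$. Then $w'(f_j)\ge(1-\eta)d_j$, and Lemma
\ref{weights}(ii) gives
$$
\la\le F(w')\le(1-\eta)\la+\eta(N-t).
$$
Hence $t\le N-\la$.

Now let $h$ be uniform on $(0,1]$. For $x\ge1$ with fractional part
$\theta$, formula (\ref{primitive}) gives
$$
0\le\EE\psi(hx)-\frac12=\frac{\theta(1-\theta)}{2x}
\le\frac{\theta(1-\theta)}{2(1+\theta)}\le\frac1{11}.
$$
The last inequality holds because $11\theta^2-9\theta+2>0$. For $x=1$ the
difference is zero. Therefore
$$
n-k\le\frac\la2+\frac n2+\frac t{11}
\le\frac{n+\la}2+\frac{n-\la+c}{11}.
$$
Together with (\ref{codim}), this gives
$\frac9{22}(n-\la)\le\frac{12}{11}k$, which is (ii).
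\end{proof}

\begin{corollary}\label{cor-exc}
Let $(X\ni0)$ be an exceptional singularity which is a nondegenerate
hypersurface or a quasihomogeneous complete intersection. Then
$$
\mld(X)\le\frac n2+\frac12\log n+3.
$$
\end{corollary}

\begin{proof}
By Lemma \ref{small} we have $\la(X)<1$; in particular, $X$ is singular.
Apply Proposition \ref{classes} and Theorem \ref{upper}(i).
\end{proof}

\begin{corollary}\label{cor-section}
Let $(X\ni0)$ be a klt nondegenerate hypersurface with $\mld(X)=n-k$, where
$0<3k<n$. Then a general linear section of $X$ through $0$ of dimension $3k$
has canonical singularities.
\end{corollary}

\begin{proof}
Put $s=n-3k$. By Theorem \ref{upper}(ii), $s<\la(X)$. Let $Z$ be the
section of $X$ by $s$ general hyperplanes through $0$. It is a hypersurface
of dimension at least $3$, and it is klt away from $0$ by Bertini's theorem.
So it is normal.

On a log resolution of $\mm$, the proper transforms of the hyperplanes are
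general members of a free linear system, and their intersection is a log
resolution of $Z$. By adjunction, its divisors over $0$ have log
discrepancies of the form $A(E)-s\ord_E\mm>0$. So $Z$ is klt and Gorenstein,
hence canonical.
\end{proof}

\section{Brieskorn singularities}

We now show that the leading term in Corollary \ref{cor-exc} is attained.

\begin{theorem}\label{main}
For every sufficiently large $n$ there are pairwise coprime integers
$a_0,\dots,a_n\ge2$ such that the singularity
\begin{equation}\label{brieskorn}
X=\{x_0^{a_0}+\dots+x_n^{a_n}=0\}\subset\CC^{n+1}
\end{equation}
is terminal and exceptional, and
$$
\mld(X)\ge\frac n2-2\sqrt{n\log n}.
$$
\end{theorem}

We begin with two lemmas on an arbitrary singularity (\ref{brieskorn}) with
$n\ge2$ and all $a_i\ge2$. Both are essentially known: see \cite{Re} for the
first, and \cite{IP}, \cite{BGK} for estimates like the second. Put
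$$
\eps=\sum_{i=0}^n\frac1{a_i}-1 .
$$

\begin{lemma}\label{discr}
If $\eps>0$, then $X$ is klt and
$$
\mld(X)\ge\min_{d\in\ZZ_{>0}}
\Bigl(d\eps+\sum_{i=0}^n\psi(d/a_i)\Bigr).
$$
\end{lemma}

\begin{proof}
Let $E$ be a divisor over $X$ with center $0$. Put $q_i=\ord_Ex_i\ge1$, and
choose $j$ so that $d=a_jq_j$ is minimal. A generator of $\omega_X$ is
$$
\pm\frac{x_0\cdots x_n}{a_jx_j^{a_j}}\,\bigwedge_{i\ne j}\frac{dx_i}{x_i}.
$$
The wedge product has at most a simple pole along $E$. Hence
$$
A(E)\ge\sum q_i-d\ge\sum\lceil d/a_i\rceil-d=d\eps+\sum\psi(d/a_i)>0.
$$
Since $X\setminus0$ is smooth, both assertions follow.
\end{proof}

\begin{lemma}\label{exc}
If the $a_i$ are pairwise coprime and $0<\eps<1/\max a_i$, then $X$ is
exceptional.
\end{lemma}

\begin{proof}
Put $M=\prod a_i$ and $p_i=M/a_i$, and let $g\colon Y\to X$ be the blow-up
of \ref{cone}. A monomial whose weight is divisible by $M$ is a monomial in
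the $y_i=x_i^{a_i}$. Hence
$$
S=\{y_0+\dots+y_n=0\}\simeq\PP^{n-1},
$$
and $-MS|_S$ is the class of a hyperplane. The hyperplanes
$H_i=\{y_i=0\}\subset S$ are in general position. Stabilizers are trivial
over the complement of $\bigcup H_i$, and the general stabilizer over $H_i$
has order $\gcd_{j\ne i}p_j=a_i$. Thus
$$
\Diff_S(0)=\sum\Bigl(1-\frac1{a_i}\Bigr)H_i,\qquad A(S)=M\eps .
$$

Let $K_X+D$ be log canonical, and write $g^*D=D_Y+bS$, where $D_Y$ is the
proper transform. Then $b\le M\eps$. So $\Delta=D_Y|_S$ is an effective
divisor of degree $b/M\le\eps$.

Put $\delta=1/\max a_i$. The divisor $\delta^{-1}\Delta$ has degree less
than $1$. It therefore has multiplicity less than $1$ at every point, and
$(S,\delta^{-1}\Delta)$ is klt. The pair $(S,\sum H_i)$ is log canonical,
and
$$
\Diff_S(0)+\Delta\le(1-\delta)\sum H_i+\delta\,(\delta^{-1}\Delta).
$$
Hence $(S,\Diff_S(0)+\Delta)$ is klt. By inversion of adjunction
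\cite[Theorem 4.9]{Ko}, $(Y,S+D_Y)$ is plt near $S$. Finally,
$$
g^*(K_X+D)=K_Y+D_Y+(1-M\eps+b)S,
$$
and the coefficient of $S$ is at most $1$. So no exceptional divisor other
than $S$ can have discrepancy $-1$ for $(X,D)$.
\end{proof}

It remains to choose the exponents. We first find real weights for which
rounding is always expensive, and then realize them as ratios $B/a_i$.

\begin{lemma}\label{random}
Let $n\ge2$ and $1\le m\le n$. There are $v_1,\dots,v_m\in[1,n]$ such that
$$
\sum_{i=1}^m\psi(hw_i)\ge\frac m2-\sqrt{3n\log n}-4
$$
whenever $0<h\le n$ and $v_i\le w_i\le v_i+n^{-3}$ for all $i$.
\end{lemma}

\begin{proof}
If $h<1/(2n)$, then $0<hw_i<\frac12+n^{-4}$ for any choice of the $v_i$, and
the sum is at least $m/2-1$. So assume that $1/(2n)\le h\le n$.

Let $\varphi$ be the function of period $1$ which equals $\min\{nx,1-x\}$ on
$[0,1]$. It is $n$-Lipschitz, $0\le\varphi\le\psi$, and the integral of
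$\psi-\varphi$ over a period is $1/(2n+2)$. For $x\ge1/2$ we have
$\lceil x\rceil\le2x$, so (\ref{primitive}) gives
$$
\int_0^x\varphi\ \ge\ \frac x2-\frac xn .
$$
If $v$ is uniform on $[1,n]$, it follows that
$$
\EE\varphi(hv)\ge\frac1{hn}\int_h^{hn}\varphi
\ge\frac1{hn}\Bigl(\frac{hn}2-h-h\Bigr)=\frac12-\frac2n .
$$

Choose $v_1,\dots,v_m$ independently and uniformly in $[1,n]$. Put
$$
G(h)=\sum\varphi(hv_i),\qquad T=\sqrt{3n\log n}.
$$
Hoeffding's inequality \cite{Ho} says that a sum of $m$ independent
variables with values in $[0,1]$ falls short of its mean by $T$ or more with
probability at most $\exp(-2T^2/m)$. So for each fixed $h$, the inequality
\begin{equation}\label{grid}
G(h)\ge\frac m2-2-T
\end{equation}
fails with probability at most $n^{-6}$. The interval $[1/(2n),n]$ contains
at most $n^4$ multiples of $n^{-3}$. We can therefore fix the $v_i$ so that
(\ref{grid}) holds at all of them.

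Every $h$ in the interval is within $n^{-3}$ of one of these points. Moving
$h$ by at most $n^{-3}$ changes each $\varphi(hv_i)$ by at most $1/n$.
Replacing $v_i$ by $w_i$ changes it by at most another $1/n$. Hence
$\sum\varphi(hw_i)\ge m/2-4-T$, and we conclude by $\psi\ge\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Throughout, $n$ is sufficiently large.

\smallskip\noindent
{\bf Step 1.} Let $s_1=2$ and $s_{j+1}=s_1\cdots s_j+1$ be Sylvester's
sequence. Its terms are pairwise coprime. Put
$$
l=\lceil\log n\rceil,\qquad m=n+1-l,\qquad Q=s_1\cdots s_l .
$$
Induction on $l$ shows that
$$
\sum_{j=1}^l\frac1{s_j}=1-\frac1Q,\qquad Q\ge2^{2^{l-1}}.
$$
So $Q$ grows faster than any power of $n$. Also $Q=s_l(s_l-1)$, whence
$s_l\le\sqrt Q+1$. The numbers $s_1,\dots,s_l$ will be the first $l$
exponents.

\smallskip\noindent
{\bf Step 2.} Take $v_1,\dots,v_m$ from Lemma \ref{random}, and put
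$$
B=Q\Bigl(\sum_{i=1}^mv_i-\frac12\Bigr),\qquad
I_i=\Bigl[\frac B{v_i+n^{-3}},\ \frac B{v_i}\Bigr].
$$
Then $Q/2\le B\le Qn^2$. The interval $I_i$ lies in $[Q/(4n),\,Qn^2]$, and
its length is at least $Q/(4n^5)$.

By Ingham's theorem \cite{In}, $[x,x+x^{2/3}]$ contains a prime for all
large $x$. Since $Q/(4n^5)\ge2n(Qn^2)^{2/3}$, each $I_i$ contains at least
$n$ primes. So we can choose distinct primes $b_i\in I_i$. They all exceed
$\sqrt Q+1$. Hence the exponents
$$
(a_0,\dots,a_n)=(s_1,\dots,s_l,b_1,\dots,b_m)
$$
are pairwise coprime, and the largest of them is one of the $b_i$.

\smallskip\noindent
{\bf Step 3.} Put $w_i=B/b_i$, so that $v_i\le w_i\le v_i+n^{-3}$. We have
$\eps=\sum1/b_i-1/Q$, and therefore
$$
B\eps=\frac12+\sum_{i=1}^m(w_i-v_i).
$$
Thus $\frac12\le B\eps<1$. Since $b_i\le B$ for all $i$, we get
$0<\eps<1/\max a_i$. By Lemma \ref{exc}, $X$ is exceptional.

\smallskip\noindent
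{\bf Step 4.} Let $d$ be a positive integer, and put $h=d/B$. If $h>n$, then
$d\eps=hB\eps\ge n/2$. If $h\le n$, then Lemma \ref{random} gives
$$
\sum_{i=1}^m\psi(d/b_i)=\sum_{i=1}^m\psi(hw_i)
\ge\frac{n-\log n}2-\sqrt{3n\log n}-4 .
$$
The right-hand side is at least $n/2-2\sqrt{n\log n}$. The bound on
$\mld(X)$ now follows from Lemma \ref{discr}. In particular $\mld(X)>1$. As
the singularity is isolated, it is terminal.
\end{proof}

The singularities (\ref{brieskorn}) are both quasihomogeneous and
nondegenerate. Combining Theorem \ref{main} with Corollary \ref{cor-exc}, we
obtain the following.

\begin{corollary}
Among $n$-dimensional exceptional quasihomogeneous complete intersections,
the largest minimal log discrepancy is
$$
\frac n2+O\bigl(\sqrt{n\log n}\bigr).
$$
The same holds among exceptional nondegenerate hypersurfaces.
\end{corollary}

\begin{remark}
The examples of Theorem \ref{main} have $n-\mld(X)=n/2+o(n)$ and $\la(X)<1$.
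So no general proper linear section of them through $0$ is log canonical.
It follows that neither the constant $8/3$ in Theorem \ref{upper} nor the
constant $3$ in Corollary \ref{cor-section} can be replaced by a number less
than $2$.
\end{remark}

\begin{remark}
There is one more class in which the upper bound can be checked. Let $V$ be
a klt Fano variety of dimension $n-1$ with $-K_V\sim\iota L$, where $L$ is
an ample Cartier divisor and $\iota$ is an integer. Suppose that the affine
cone $X$ over $(V,L)$ is exceptional. Here $A(S)=\iota$, so Lemmas
\ref{small} and \ref{unique} give $H^0(V,jL)=0$ for $1\le j\le\iota$. By
Kawamata--Viehweg vanishing and Serre duality, the polynomial $\chi(V,jL)$
vanishes at all integers in $[-2\iota,\iota]$ other than $0$ and $-\iota$.
Hence $3\iota-1\le n-1$, and $\mld(X)\le\iota\le n/3$.

It remains open whether $\mld(X)\le n/2+o(n)$ holds for all exceptional
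singularities.
\end{remark}

\begin{thebibliography}{BGK}

\bibitem[Bi]{Bi} C. Birkar, {\it Anti-pluricanonical systems on Fano
varieties}, Ann. of Math. {\bf 190} (2019), 345--463.

\bibitem[BGK]{BGK} C. P. Boyer, K. Galicki, J. Koll\'ar, {\it Einstein
metrics on spheres}, Ann. of Math. {\bf 162} (2005), 557--580.

\bibitem[EM]{EM} L. Ein, M. Musta\c t\u a, {\it Inversion of adjunction for
local complete intersection varieties}, Amer. J. Math. {\bf 126} (2004),
1355--1365.

\bibitem[HLS]{HLS} J. Han, J. Liu, V. V. Shokurov, {\it ACC for minimal log
discrepancies of exceptional singularities}, arXiv:1903.04338.

\bibitem[Ho]{Ho} W. Hoeffding, {\it Probability inequalities for sums of
bounded random variables}, J. Amer. Statist. Assoc. {\bf 58} (1963), 13--30.

\bibitem[In]{In} A. E. Ingham, {\it On the difference between consecutive
primes}, Quart. J. Math. Oxford {\bf 8} (1937), 255--266.

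\bibitem[IP]{IP} S. Ishii, Yu. Prokhorov, {\it Hypersurface exceptional
singularities}, arXiv:math/9910123.

\bibitem[IR]{IR} S. Ishii, A. J. Reguera, {\it Singularities with the
highest Mather minimal log discrepancy}, Math. Z. {\bf 275} (2013),
1255--1274.

\bibitem[Ko]{Ko} J. Koll\'ar, {\it Singularities of the minimal model
program}, Cambridge University Press, 2013.

\bibitem[Ku]{Ku} S. A. Kudryavtsev, {\it On exceptional terminal
singularities}, arXiv:math/0111303.

\bibitem[La]{La} A. Landi, {\it Minimal log discrepancies are lower
semicontinuous and bounded}, arXiv:2611.30971.

\bibitem[MP1]{MP1} D. Markushevich, Yu. G. Prokhorov, {\it Klein's group
defines an exceptional singularity of dimension $3$}, arXiv:math/9805004.

\bibitem[MP2]{MP2} D. Markushevich, Yu. G. Prokhorov, {\it Exceptional
quotient singularities}, Amer. J. Math. {\bf 121} (1999), 1179--1189.

\bibitem[Re]{Re} M. Reid, {\it Young person's guide to canonical
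singularities}, Proc. Sympos. Pure Math. {\bf 46}, Part 1 (1987), 345--414.

\bibitem[Sh]{Sh} V. V. Shokurov, {\it Complements on surfaces}, J. Math.
Sci. {\bf 102} (2000), 3876--3932.

\bibitem[Va]{Va} A. N. Varchenko, {\it Zeta-function of monodromy and
Newton's diagram}, Invent. Math. {\bf 37} (1976), 253--262.

\end{thebibliography}

\end{document}
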